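# Rate equations for quantum transport between interacting reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that the number-resolved quantum rate equations for resonant transport remain valid when the reservoirs themselves interact strongly. Neither Wick's theorem nor any decay of higher correlation functions is assumed. It suffices that tunneling creates sharp quasiparticles, that their outgoing waves decay faster than $|x|^{-1/2}$, and that no bound state is resonant with two tunneling events. These conditions are verified for filled and empty three-dimensional Hubbard leads at every interaction strength. Free Fermi seas at finite bias are a special case. The derivation constructs the many-body wave function, with an error that is small in norm in the weak-tunneling limit.

## 1. Introduction

Transport through coupled quantum dots is commonly described by Bloch-type rate equations. Gurvitz and Prager [1,2] obtained them from the many-body Schrödinger equation, for levels deep inside the bias window and widths much smaller than the bias. Their device may interact arbitrarily. Their reservoirs are ideal gases, and this is what allows the continuum amplitudes to be eliminated one after another.

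The rigorous theory has largely kept this restriction. Davies proved the weak-coupling limit for a free Fermi reservoir [3]. Later work obtained convergence of the unreduced evolution [4,5], estimates uniform in time [6], and exponentially accurate Markovian equations [7], all for Gaussian reservoirs. Correlated leads have been discussed in second-order perturbation theory [8]. Facchi, Ligabò and Yuasa [9] treat a general reservoir, but they assume clustering bounds in time on its correlation functions of all orders. We know of no non-integrable lattice reservoir for which such bounds have been established.

In this paper the rate equations are derived for interacting reservoirs, with no hypothesis on higher correlations. Our goals are, first, to give sufficient conditions involving only the states reached by one or two tunneling events, and second, to verify them for standard interacting models.

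We keep the expansion in the number of emitted particles used in Ref. [1]. Free creation operators are replaced by those of Haag–Ruelle scattering theory [10], which was adapted to lattices in Refs. [11,12]. We also use an inequality of Buchholz [13]. Scattering theory follows a fixed number of particles as they separate. Here particles are emitted continually from one point, mostly at equal energies, and the main new task is to control their collisions.

Section 2 presents the simplest example, and Sect. 3 gives the general model and the theorem. The wave function is constructed in Sect. 4 and the collisions are estimated in Sect. 5. The proof is completed in Sect. 6. Section 7 verifies the conditions in examples, and Sect. 8 summarizes.

## 2. Single-well structure

Consider a well with a level $E_1$ and charging energy $U$, attached to two Hubbard leads $\alpha=L,R$ on the lattice $\mathbb Z^3$:

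$$
\begin{aligned}
\mathcal H&=E_1(n_\uparrow+n_\downarrow)+Un_\uparrow n_\downarrow+H_L+H_R+\lambda\sum_{\alpha,\varsigma}\big(c^\dagger_{\alpha 0\varsigma}a_\varsigma+\text{h.c.}\big),\\
H_\alpha&=\epsilon_\alpha\sum_{x,\varsigma}n_{\alpha x\varsigma}-J\sum_{|x-y|=1,\ \varsigma}c^\dagger_{\alpha x\varsigma}c_{\alpha y\varsigma}+U_\alpha\sum_x n_{\alpha x\uparrow}n_{\alpha x\downarrow}.
\end{aligned}\tag{2.1}
$$

Here $\varsigma$ is the spin and $J>0$. Initially the emitter band is full, while the collector band and the well are empty. Let $\rho$ be the density of states of the band $-2J\sum_i\cos k_i$, and put

$$
\Gamma_L=2\pi\lambda^2\rho(E_1-\epsilon_L-U_L),\qquad \Gamma_R=2\pi\lambda^2\rho(E_1-\epsilon_R).
$$

Define $\Gamma'_{L,R}$ by replacing $E_1$ with $E_1+U$. Let $\sigma^{(n)}_{aa},\sigma^{(n)}_{bb},\sigma^{(n)}_{cc}$ be the probabilities of zero, one and two electrons in the well, with $n$ electrons in the collector.

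**Corollary.** *Let $U,U_L,U_R$ be arbitrary. Suppose none of the four arguments of $\rho$ equals $0$, $\pm2J$ or $\pm6J$. As $\lambda\to0$, these probabilities approach the solution of*

$$
\begin{aligned}
\dot\sigma^{(n)}_{aa}&=-2\Gamma_L\sigma^{(n)}_{aa}+\Gamma_R\sigma^{(n-1)}_{bb},\\
\dot\sigma^{(n)}_{bb}&=2\Gamma_L\sigma^{(n)}_{aa}-(\Gamma_L'+\Gamma_R)\sigma^{(n)}_{bb}+2\Gamma_R'\sigma^{(n-1)}_{cc},\\
\dot\sigma^{(n)}_{cc}&=\Gamma_L'\sigma^{(n)}_{bb}-2\Gamma_R'\sigma^{(n)}_{cc}.
\end{aligned}\tag{2.2}
$$

*The convergence is in total variation, uniformly for $0\le t\le T/\lambda^2$, for every fixed $T$.*

These are the equations of Ref. [1] for ideal leads. Power counting does not explain why they survive. The amplitude for two electrons to meet near the contact is of order $\lambda^2$. The Hubbard term therefore enters the Schrödinger equation at order $U_R\lambda^2$, the same order as the widths, and one must show that its effect does not accumulate. We do this directly for a general device.

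## 3. Interacting reservoirs

### A. The model

We place all reservoirs on one lattice $\mathbb Z^d$, using different orbitals for different reservoirs. Each site carries finitely many fermion modes and spins. The reservoir Hamiltonian $H_{\rm res}$ is translation invariant, of finite range, and even in the fermions. It conserves the charges $N=(N_L,N_R,\dots)$.

The initial reservoir state $|0\rangle$ is a translation-invariant ground state of $K=H_{\rm res}-\mu\cdot N$, invariant also under fermion parity and gauge transformations. We work in the Hilbert space generated from $|0\rangle$ by local operators. There $K\ge0$, and $K$, $N$ and the quasimomentum $P$ annihilate $|0\rangle$. We write $\langle X\rangle=\langle0|X|0\rangle$ and $\langle x\rangle=1+|x|$ for numbers and lattice vectors.

The device has finitely many states and Hamiltonian $H_0+\lambda^2H_1$, with $[H_0,H_1]=0$. The part $H_0$ contains the level spacings and charging energies. The part $H_1$ contains interdot hoppings and detunings comparable to the widths, as in Ref. [1]. In the frame rotating with $H_0+\mu\cdot N$, the Hamiltonian is

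$$
H(t)=K+\lambda^2H_1+\lambda V(t),\qquad V(t)=\sum_j e^{-i\omega_jt}A_jB_j .\tag{3.1}
$$

The sum is finite. Each $B_j$ is a local reservoir operator of definite parity and charge $q_j$. Each $A_j$ is a device matrix. It includes the Jordan–Wigner sign, so it commutes with reservoir operators. Every term $j$ has an adjoint term $\bar j$, with $\omega_{\bar j}=-\omega_j$.

For example, an electron leaving the device at energy $E$ for reservoir $\alpha$ gives $B_j=c^\dagger_\alpha$ and $\omega_j=E-\mu_\alpha$. We assume $\omega_j\ne0$, so no level sits at a Fermi edge. We write $j>0$ when $\omega_j>0$.

### B. Conditions and result

Suppose that the following hold for some $0<\delta<\min_j|\omega_j|$.

**(i) Sharp quasiparticles.** For each $j>0$ there is a smooth function $\varepsilon_j(k)$ on the Brillouin zone such that $K=\varepsilon_j(P)$ on the component of $B_j|0\rangle$ with $|K-\omega_j|\le\delta$. Also, $\nabla\varepsilon_j\ne0$ wherever $|\varepsilon_j-\omega_j|\le\delta$.

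The component may vanish, as it does for a blockaded transition. One then takes for $\varepsilon_j$ a constant outside the window. Nothing is assumed about the spectrum outside the window.

**(ii) Spreading.** For some $\kappa>1/2$ and all $|p|\le\delta$,

$$
w_j(x,p)=\int\frac{d^dk}{(2\pi)^d}\,\delta\big(\varepsilon_j(k)-\omega_j-p\big)e^{ikx}\quad\text{obeys}\quad |w_j(x,p)|\le C\langle x\rangle^{-\kappa}.\tag{3.2}
$$

Energy surfaces with nonzero Gaussian curvature give $\kappa=(d-1)/2$ [14]. They therefore satisfy (ii) for $d\ge3$.

**(iii) No resonant bound state.** For all $j,k$, of either sign, any eigenvector of $K$ with eigenvalue $\omega_j+\omega_k$ and charge $q_j+q_k$ is a multiple of $|0\rangle$.

Define

$$
G_{jk}=\big\langle B_j^\dagger(\omega_k+i0-K)^{-1}B_k\big\rangle\quad\text{if }\omega_j=\omega_k,
$$

and $G_{jk}=0$ otherwise. The existence of these limits is shown in Sect. 6. Put

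$$
\gamma_{jk}=i(G_{jk}-G_{kj}^*),\qquad \Lambda=H_1+\sum_{j,k}G_{jk}A_j^\dagger A_k .\tag{3.3}
$$

The widths are $\lambda^2\gamma_{jk}$. Let $\psi(t)$ solve the Schrödinger equation for (3.1), with $\psi(0)=\xi\otimes|0\rangle$ and $\|\xi\|=1$. Let $\Pi_{\mathbf n}$ project on $N=\mathbf n$, and set $\sigma^{(\mathbf n)}(t)={\rm Tr}_{\rm res}\,\Pi_{\mathbf n}|\psi(t)\rangle\langle\psi(t)|$.

**Theorem.** *Assume (i)–(iii). Let $\bar\sigma^{(\mathbf n)}(\tau)$ solve*

$$
\frac{d\bar\sigma^{(\mathbf n)}}{d\tau}=-i\big(\Lambda\bar\sigma^{(\mathbf n)}-\bar\sigma^{(\mathbf n)}\Lambda^\dagger\big)+\sum_{j,k}\gamma_{jk}A_k\,\bar\sigma^{(\mathbf n-q_k)}A_j^\dagger ,\tag{3.4}
$$

*with $\bar\sigma^{(\mathbf n)}(0)=\delta_{\mathbf n,0}|\xi\rangle\langle\xi|$. Then for every $T<\infty$,*

$$
\lim_{\lambda\to0}\ \sup_{0\le t\le T/\lambda^2}\ \sum_{\mathbf n}\big\|\sigma^{(\mathbf n)}(t)-\bar\sigma^{(\mathbf n)}(\lambda^2t)\big\|_1=0 .\tag{3.5}
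$$

The reservoir interaction is held fixed in this limit and need not be weak.

## 4. Many-body wave function

### A. Creation operators

An operator is *almost local* if it can be approximated within distance $r$ of the origin, with a norm error decaying faster than any power of $r$. Let $X_x$ denote the translate of $X$, and $[X,Y\}$ the graded commutator. For almost local $X$ and $Y$, the norm $\|[X,Y_x\}\|$ decays faster than any power of $|x|$.

Given a function $f$, put

$$
X(\varphi)=\int f(t)\,e^{iKt}Xe^{-iKt}\,dt,\qquad \varphi(E)=\int f(t)e^{iEt}dt .
$$

This multiplies the part of $X$ that transfers energy $E$ by $\varphi(E)$. If $X$ is almost local and $f$ has all absolute moments, then $X(\varphi)$ is almost local. This is a standard consequence of the Lieb–Robinson bound; see Ref. [12] for spins and Ref. [15] for the fermionic bound.

Let $\mathcal A$ be the set of almost local operators with definite parity, definite charge and bounded energy transfer. Every almost local operator of definite parity and charge is a norm limit of elements of $\mathcal A$.

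Choose a smooth, real, even function $\chi$, equal to 1 near zero and supported in $(-\delta/2,\delta/2)$. Define

$$
b_j=B_j\big(\chi(E-\omega_j)\big),\qquad z_j=B_j\!\left(\frac{1-\chi(E-\omega_j)}{\omega_j-E}\right).
$$

Both are almost local. For $z_j$, the filter and all its derivatives are square integrable, which gives the required moments. They satisfy

$$
\omega_jz_j-[K,z_j]=B_j-b_j,\qquad b_{\bar j}=b_j^\dagger,\qquad z_{\bar j}=-z_j^\dagger .\tag{4.1}
$$

For $j>0$, the operator $b_j$ raises the energy by at least $\delta/2$, so $b_j^\dagger|0\rangle=0$.

Take a smooth $\tilde\chi$, supported in $(-\delta,\delta)$ and equal to 1 on the support of $\chi$. For $j>0$ define

$$
g_j(x,s)=\int dp\,\tilde\chi(p)e^{-ips}w_j(x,p),\qquad b_j[s]=\sum_xg_j(x,s)\,b_{j,x}.\tag{4.2}
$$

The operator $b_j[s]$ creates a quasiparticle that left the contact a time $s$ ago. We call $s$ its *age*. By (i),

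$$
b_j[s]|0\rangle=e^{-i(K-\omega_j)s}b_j|0\rangle .\tag{4.3}
$$

We need two properties of $g_j$. First, since $\nabla\varepsilon_j\neq0$, integration by parts gives

$$
|g_j(x,s)|\le C_r\langle x\rangle^r\langle s\rangle^{-r}\quad\text{for every }r\ge0 .\tag{4.4}
$$

Second, $w_j(0,p)$ is bounded. By Plancherel's theorem, the map $f\mapsto\int f(s)g_j(\cdot,s)\,ds$ is therefore bounded from $L^2(\mathbb R)$ to $\ell^2(\mathbb Z^d)$.

Let $h_j(x)$ be the Fourier coefficients of $\varepsilon_j$, and put

$$
D_j=[K,b_j]-\sum_xh_j(x)b_{j,x},\qquad D_j[s]=\sum_xg_j(x,s)D_{j,x}.
$$

Then

$$
(i\partial_s+\omega_j)\,b_j[s]=[K,b_j[s]]-D_j[s],\qquad D_j|0\rangle=0 .\tag{4.5}
$$

The operator $D_j\in\mathcal A$ describes the interaction of one quasiparticle with the others.

The following form of Buchholz's inequality [13] replaces the Fock-space structure. Fix $E_*=2\max_j|\omega_j|+\delta$.

**Lemma 1.** *Let $Y\in\mathcal A$ have energy transfer in $[\delta/2,E_*]$, and put $c(Y)=\sum_x\|[Y^\dagger,Y_x\}\|$. If the vectors $\Phi_x$ have energy at most $E$, then*

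$$
\Big\|\sum_xY_x\Phi_x\Big\|^2\le\frac{2c(Y)}{\delta}(E+E_*)\sum_x\|\Phi_x\|^2 .\tag{4.6}
$$

*Proof.* Restrict $x$ to a finite set and put $Q=\sum_xY_xY_x^\dagger$. Let $u(E)$ be the supremum of $\langle\Phi,Q\Phi\rangle$ over unit vectors of energy at most $E$. Commute the two middle factors in $Q^2$ and apply Schwarz's inequality:

$$
\langle\Phi,Q\Phi\rangle^2\le\|Q\Phi\|^2\le\sum_{x,y}\|Y_y^\dagger Y_x^\dagger\Phi\|^2+c(Y)\sum_x\|Y_x^\dagger\Phi\|^2\le\big[u(E-\delta/2)+c(Y)\big]\langle\Phi,Q\Phi\rangle .
$$

Since $u(E)=0$ for $E<\delta/2$, we get $u(E)\le2c(Y)E/\delta$. The left side of (4.6) involves a vector of energy at most $E+E_*$, so (4.6) follows by duality. ∎

Iterating the lemma for $n$ such operators gives

$$
\Big\|\sum_{x_1,\dots,x_n}F(x_1,\dots,x_n)\,Y^1_{x_1}\cdots Y^n_{x_n}|0\rangle\Big\|\le C^n\sqrt{n!}\ \prod_ic(Y^i)^{1/2}\,\|F\|_{\ell^2}.\tag{4.7}
$$

An operator $X\in\mathcal A$ may be inserted anywhere in this product. It costs a factor $\|X\|$, times a polynomial in $n$ that depends only on the energy transfer of $X$. If $X$ stands at the right end, $\|X\|$ can be replaced by $\|X|0\rangle\|$.

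### B. Expansion in emitted quasiparticles

A *history* at time $t$ is a list of ages $0<s_1<\dots<s_n<t$. We approximate the wave function by $\Theta=\sum_{n\ge0}\Theta_n$, where

$$
\begin{aligned}
\Theta_n(t)&=(-i\lambda)^n\sum_{j_1,\dots,j_n>0}e^{-i(\omega_{j_1}+\dots+\omega_{j_n})t}\int d^ns\;M(s)\xi\otimes b_{j_1}[s_1]\cdots b_{j_n}[s_n]|0\rangle,\\
M(s)&=e^{-i\lambda^2\Lambda s_1}A_{j_1}e^{-i\lambda^2\Lambda(s_2-s_1)}A_{j_2}\cdots A_{j_n}e^{-i\lambda^2\Lambda(t-s_n)} .
\end{aligned}\tag{4.8}
$$

By (4.7) and the $L^2\to\ell^2$ bound, any set of $n$-particle histories of volume $\lambda^{-2n}v$ contributes a vector of norm at most

$$
C^n(n!\,v)^{1/2}.\tag{4.9}
$$

Here and below, constants raised to the power $n$ depend only on the model and on $T$.

The bound (4.9) gives convergence only for small $\lambda^2t$, so we restrict the integration in (4.8). Divide $[0,T/\lambda^2]$ into $\bar m$ slices $I_m=[t_m,t_{m+1})$ of length $\Delta/\lambda^2$, where $\Delta=T/\bar m$. A history is *admissible* if each completed slice $I_m$ contains at most $\bar n_m$ of its emission times $t-s_i$. The current slice is unrestricted. From now on, (4.8) includes only admissible histories.

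Let $\lambda^{-2n}v_n$ be their volume at a time in $I_m$, and let $\bar n=\sum_{l<m}\bar n_l$. Then

$$
n!\,v_n\le\sum_{r\le\bar n}\binom nrT^r\Delta^{n-r}\le C'(1+n)^{\bar n}\Delta^n .\tag{4.10}
$$

Every estimate below contains a factor $C^n(n!\,v_{n-r})^{1/2}$, with $r$ bounded, times a polynomial in $n$. Fix $\Delta$ so that $C^2\Delta<1$ for the finitely many constants $C$ involved. This choice does not depend on the caps $\bar n_m$. All these factors then decay exponentially in $n$. We denote any such sequence by $a_n$; it is independent of $\lambda$ and $t$. In particular, $\|\Theta_n\|\le a_n$.

At the end of $I_m$, the vector $\Theta$ jumps, because histories with more than $\bar n_m$ emissions in $I_m$ are discarded. The jump is at most $\sum_{n>\bar n_m}a_n$, where $a_n$ depends only on the earlier caps. Given $\eta>0$, we can thus choose the caps successively so that **the norms of all jumps sum to at most $\eta$**, uniformly in $\lambda$.

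Within a slice, differentiate (4.8) at fixed emission times and use (4.5). This gives

$$
(i\partial_t-K)\Theta_n=\lambda V_+\Theta_{n-1}+\lambda^2\Lambda\Theta_n-\mathcal D_n,\qquad V_+=\sum_{j>0}e^{-i\omega_jt}A_jb_j[0].\tag{4.11}
$$

The *collision term* $\mathcal D_n$ is the sum over $i$ of the expressions (4.8) with $b_{j_i}[s_i]$ replaced by $D_{j_i}[s_i]$. We put $\mathcal D=\sum_n\mathcal D_n$.

### C. The state near the contact

To leading order, a local operator sees only the last emitted quasiparticle.

**Lemma 2.** *Let $X\in\mathcal A$ and $X|0\rangle=0$. Then, for $t\in I_m$,*

$$
X\Theta_n=-i\lambda\sum_{k>0}e^{-i\omega_kt}A_kX^{(k)}\Theta_{n-1}+a_n\,O\big(\lambda^2+\lambda\langle t-t_m\rangle^{-2}\big),\tag{4.12}
$$

*where $X^{(k)}=\int_0^\infty[X,b_k[s]\}\,ds$ converges in norm.*

*Proof.* By (4.4) and almost locality, $\|[X,b_k[s]\}\|$ decays faster than any power of $s$. Commute $X$ to the right in (4.8). This gives one term for each position $l$, containing the commutator with $b_{j_l}[s_l]$. Fix $s_l$, treat the commutator as an insertion in (4.7), and apply (4.9) to the other ages.

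If $l\ge2$, the youngest age is confined to $(0,s_l)$. This supplies an additional factor $\lambda\sqrt{s_l}$. After integration over $s_l$, these terms are $O(a_n\lambda^2)$.

Let $l=1$. The region $s_1>t-t_m$ contributes $O(a_n\lambda\langle t-t_m\rangle^{-2})$. For $s_1<t-t_m$, the last emission does not affect admissibility. The remaining integral then differs from $\Theta_{n-1}$ in two ways: ages below $s_1$ are excluded, and there are factors $e^{\pm i\lambda^2\Lambda s_1}$. By (4.9), these changes cost $a_nO(\lambda\sqrt{s_1}+\lambda^2s_1)$. Integrating over $s_1$ gives (4.12). ∎

For a general $X\in\mathcal A$, the same commutation leaves one more term, with $X$ at the right end. Hence

$$
\|X\Theta_n\|\le C_n\|X|0\rangle\|+O(\lambda).\tag{4.13}
$$

The constant $C_n$ depends on $X$ only through a bound on its energy transfer.

## 5. Collisions in the reservoirs

### A. Distant collisions

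Since $D_j|0\rangle=0$, we can commute each $D_{j_i}[s_i]$ in $\mathcal D_n$ to the right. The result is a sum over pairs $i<l$. Write $j=j_i$, $k=j_l$, $s=s_i$ and $s'=s_l$. In each term, up to a sign, factor $i$ is removed and factor $l$ becomes

$$
\sum_{x,e}g_j(x+e,s)\,g_k(x,s')\,(W_{jk,e})_x,\qquad W_{jk,e}=[D_{j,e},b_k\}.\tag{5.1}
$$

The operator $W_{jk,e}$ satisfies the hypotheses of Lemma 1. Its norm decays faster than any power of $|e|$, and it is almost local on the scale $\langle e\rangle$. Therefore $c_e=\max_{j,k}c(W_{jk,e})^{1/2}$ also decays faster than any power of $|e|$.

Estimating the age integrals by absolute values would lose too much. The next lemma retains their oscillations.

**Lemma 3.** *Let $R=1,2,4,\dots$ and $\beta=(2\kappa-1)/4>0$. The part of $\mathcal D_n$ with given $e$ and with $R\le\langle x\rangle<2R$ has norm at most*

$$
\lambda^2a_n\,c_e\,R^{-\beta}\log^2(2R).\tag{5.2}
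$$

*Proof.* Call the set $R\le\langle x\rangle<2R$ the shell. Split the energy surface into finitely many pieces, each a graph over a coordinate hyperplane. Plancherel's theorem in that hyperplane gives $\sum_{\langle x\rangle<2R}|w_j(x,p)|^2\le CR$. Together with (ii), this implies

$$
\|w_j(\cdot,p)\|_{\ell^4({\rm shell})}\le CR^{-\beta},\qquad\|w_j(\cdot,p)\|_{\ell^4(\mathbb Z^d)}\le C .\tag{5.3}
$$

Apply (4.7), and then the $L^2\to\ell^2$ bound in the $n-2$ ages other than $s,s'$. Those ages form an admissible history. It therefore suffices to prove, uniformly in them, that

$$
I(x)=\iint ds\,ds'\,g_j(x+e,s)\,g_k(x,s')\,M\xi\quad\text{obeys}\quad\|I\|_{\ell^2({\rm shell})}\le C''C^nR^{-\beta}\log^2(2R).\tag{5.4}
$$

Put $L=4R^2$. Since $s<s'$, Eq. (4.4) shows that the region $s'>L$ contributes less than any power of $1/R$. The rest of the domain is a union of rectangles and of triangles $\{a<s<s'<b\}$, with sides at most $L$. Their number is bounded in terms of $\bar m$, because admissibility depends only on the slices in which the two emissions lie.

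The matrix $M$ depends on $s,s'$ through at most four exponentials of $\Lambda$. Extend $\tau\mapsto e^{-i\Lambda\tau}$ from $[0,T]$ to a smooth function of compact support and take its Fourier transform. This writes $M$ as a superposition of functions $e^{i(\alpha s+\alpha's')}$, with total weight at most $C^n$ independently of $\lambda$. We may thus replace $M$ by one such function.

Let $F$ be the Fourier transform of the indicator function of one rectangle or triangle, and put $f(p)=\min(L,1/|p|)$. Then

$$
|F(p,p')|\le4f(p)\,\big[f(p')+f(p+p')\big].\tag{5.5}
$$

For a rectangle this is immediate. For a triangle with $|p|>1/L$, do the $s$ integral first. For $|p|\le1/L$, the $s$ integral is a function of $s'$ whose size and variation are at most $L$, and one integrates by parts in $s'$.

The integral of $f$ over any interval of length $2\delta$ is $O(\log L)$. So the integral of $|F|$ over any square of side $2\delta$ is $O(\log^2L)$. By (4.2), the contribution to $I(x)$ is

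$$
\iint dp\,dp'\,\tilde\chi(p)\tilde\chi(p')\,w_j(x+e,p)\,w_k(x,p')\,F(\alpha-p,\alpha'-p').
$$

The inequalities of Minkowski and Hölder, with (5.3), now give (5.4). ∎

Summing (5.2) over $e$ and $R$ gives $\|\mathcal D_n\|\le\lambda^2a_n$. Moreover, restricting $x$ and $e$ to a large finite set changes $\mathcal D$ by an arbitrarily small multiple of $\lambda^2$, uniformly in $\lambda$ and $t$. By (4.11), we also have

$$
\|(i\partial_t-K)\Theta_n\|\le\lambda a_n .\tag{5.6}
$$

### B. Time averaging

The collisions that remain occur near the contact. They are of order $\lambda^2$, but they are not resonant.

Call a vector function $\phi(t)$ on a slice a *test function* with constant $c$ if

$$
\|\phi(t)\|\le c,\qquad\|\phi(t+r)-e^{-iKr}\phi(t)\|\le c\lambda|r| .
$$

Normalized solutions of the exact Schrödinger equation are test functions. By (5.6), so are $\Theta_n$ and $\Theta$. The property is preserved by constant device matrices and by $e^{i\theta\cdot N}$.

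We write $\Phi\approx\Phi'$ if, for each $c$,

$$
\int_I\langle\phi(t),\Phi(t)-\Phi'(t)\rangle\,dt\to0\qquad(\lambda\to0),
$$

uniformly over test functions $\phi$ with constant $c$ and over intervals $I$ within a slice.

**Lemma 4.** *Let $\nu=\omega_j+\omega_k$. Let $X$ be a norm limit of operators in $\mathcal A$ of charge $q_j+q_k$, and let $A$ be a device matrix. Then*

$$
\lambda^2e^{-i\nu t}AX\Theta_n\approx\delta_{\nu,0}\,\lambda^2\langle X\rangle A\Theta_n .\tag{5.7}
$$

*The same holds with $\Theta$ in place of $\Theta_n$.*

*Proof.* Since $\lambda^2|I|\le T$, we may assume $X\in\mathcal A$ by norm approximation. If $\nu=0$, subtract $\langle X\rangle$ from $X$. By (iii), $X|0\rangle$ is now orthogonal to $\ker(K-\nu)$.

Average the integrand over time shifts $r\in[0,\ell]$. This changes the integral by $O(\lambda^2\ell)$. Both $\phi$ and $\Theta_n$ are test functions. So, at a further cost $O(\lambda\ell)$, the averaging replaces $X$ by

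$$
X^\ell=\frac1\ell\int_0^\ell e^{-i\nu r}e^{iKr}Xe^{-iKr}\,dr .
$$

The energy transfer of $X^\ell$ is bounded independently of $\ell$. By (4.13), the upper limit of the integral as $\lambda\to0$ is at most a constant times $\|X^\ell|0\rangle\|$, with a constant independent of $\ell$. This norm tends to zero as $\ell\to\infty$, by the mean ergodic theorem. The sum over $n$ is dominated by $\sum_n a_n$. ∎

Now fix $x$ and $e$ in (5.1). By (4.4), the weight $g_j(x+e,s)g_k(x,s')$ decays faster than any power of $s'>s$. We can therefore repeat the proof of Lemma 2 with two ages held fixed.

If $(i,l)\ne(1,2)$, a third quasiparticle has age less than $s'$, and the term is $O(\lambda^3)$. The term $(i,l)=(1,2)$ equals

$$
-\lambda^2\sum_{j,k>0}e^{-i(\omega_j+\omega_k)t}\,\zeta_{jk}\,A_jA_k\,(W_{jk,e})_x\,\Theta_{n-2}+O\big(\lambda^3+\lambda^2\langle t-t_m\rangle^{-2}\big),
$$

where $\zeta_{jk}=\iint_{0<s<s'}g_j(x+e,s)g_k(x,s')\,ds\,ds'$. The error has a time integral that tends to zero. Since $\omega_j+\omega_k>0$, Lemma 4 removes the main term. Lemma 3 allows us to sum over $x$, $e$ and $n$. We conclude that

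$$
\mathcal D\approx0 .\tag{5.8}
$$

Condition (ii) is needed only for the bounds on $\mathcal D$.

## 6. General case

### A. Accuracy of the wave function

Let $X\in\mathcal A$ have charge $q_j$ and annihilate $|0\rangle$. Combining Lemmas 2 and 4 with (4.3) gives

$$
\lambda e^{-i\omega_jt}AX\Theta\approx\lambda^2\sum_{k>0,\ \omega_k=-\omega_j}\big\langle X(\omega_k+i0-K)^{-1}b_k\big\rangle\,AA_k\Theta .\tag{6.1}
$$

The boundary value exists because it equals the absolutely convergent integral $-i\langle X^{(k)}\rangle$.

For $\omega_j=\omega_k$, let $G^\chi_{jk}=\langle b_j^\dagger(\omega_k+i0-K)^{-1}b_k\rangle$. Set it to zero for unequal frequencies. It vanishes for negative frequencies, and for positive ones it exists by the preceding remark. The difference $G_{jk}-G^\chi_{jk}$ is the matrix element of the bounded Hermitian operator $[1-\chi^2(K-\omega_k)]/(\omega_k-K)$. Hence $G_{jk}$ exists, and

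$$
\gamma_{jk}=i\big(G^\chi_{jk}-G^{\chi\,*}_{kj}\big).\tag{6.2}
$$

We remove the nonresonant part of the tunneling by a Schrieffer–Wolff correction [16]. Put

$$
V_0=\sum_je^{-i\omega_jt}A_jb_j,\qquad S=\sum_je^{-i\omega_jt}A_jz_j .
$$

By (4.1), $i\partial_tS-[K,S]=V-V_0$. Direct substitution, using (4.11), gives

$$
\begin{aligned}
\big(i\partial_t-H(t)\big)(1+\lambda S)\Theta&=(1+\lambda S)\mathcal R+O(\lambda^3),\\
\mathcal R&=-\mathcal D-\lambda(V_0-V_+)\Theta+\lambda^2\big(\Lambda-H_1-VS+SV_0\big)\Theta .
\end{aligned}\tag{6.3}
$$

The reservoir operators in $V_0-V_+$ are $b_j-b_j[0]$ for $j>0$, and $b_j$ for $j<0$. All of them annihilate $|0\rangle$. Lemmas 2 and 3 thus give $\|\mathcal R\|=O(\lambda^2)$, and (6.1) gives

$$
\lambda(V_0-V_+)\Theta\approx\lambda^2\sum_{j,k}G^\chi_{jk}A_j^\dagger A_k\Theta .
$$

Next apply Lemma 4 to $VS-SV_0$, using $z_{\bar j}=-z_j^\dagger$. The two terms give the same resolvent, with weights $1-\chi$ and $(1-\chi)\chi$. These add up to $1-\chi^2$, so

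$$
\lambda^2(VS-SV_0)\Theta\approx\lambda^2\sum_{j,k}(G_{jk}-G^\chi_{jk})A_j^\dagger A_k\Theta .
$$

By (3.3) and (5.8), everything cancels and $\mathcal R\approx0$.

Now use Duhamel's formula on each slice. The test function is the exact backward evolution of an arbitrary unit vector, so the resulting bound is a bound in norm. The exact evolution is unitary, and the jumps of $\Theta$ sum to at most $\eta$. Therefore

$$
\limsup_{\lambda\to0}\ \sup_{t\le T/\lambda^2}\|\psi(t)-\Theta(t)\|\le\eta .\tag{6.4}
$$

### B. Rate equations

Let $O=O_{\rm dev}\,e^{i\theta\cdot N}$, where $O_{\rm dev}$ is a device matrix, and write $\overline O=\langle\Theta,O\Theta\rangle$. Since $O$ commutes with $K$, Eq. (4.11) gives, within a slice,

$$
\frac{d\overline O}{dt}=i\lambda^2\,\overline{\Lambda^\dagger O-O\Lambda}+i\lambda\langle V_+\Theta,O\Theta\rangle-i\lambda\langle\Theta,OV_+\Theta\rangle-i\langle\mathcal D,O\Theta\rangle+i\langle O^\dagger\Theta,\mathcal D\rangle .
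$$

Both $O\Theta$ and $O^\dagger\Theta$ are test functions. By (5.8), the time integrals of the last two terms tend to zero.

In the two terms containing $V_+$, move the reservoir operator so that $b_j[0]^\dagger$ acts on $\Theta$. Passing it through $e^{i\theta\cdot N}$ produces the factor $e^{i\theta\cdot q_j}$. Equation (6.1) gives

$$
\lambda e^{i\omega_jt}\,b_j[0]^\dagger\Theta\approx\lambda^2\sum_kG^\chi_{jk}A_k\Theta .
$$

Note that $G^\chi_{jk}=0$ unless $q_j=q_k$. By (6.2), the two terms together reduce to

$$
\lambda^2\sum_{j,k}\gamma_{jk}\,e^{i\theta\cdot q_k}\,\overline{A_j^\dagger OA_k}.
$$

Define $\varrho_\theta(\tau)={\rm Tr}_{\rm res}\,e^{i\theta\cdot N}|\Theta\rangle\langle\Theta|$ at $t=\tau/\lambda^2$. We have shown that

$$
\begin{aligned}
\varrho_\theta(\tau)&=|\xi\rangle\langle\xi|+\int_0^\tau\mathcal L_\theta\varrho_\theta\,d\tau'+O(\eta)+o(1),\\
\mathcal L_\theta\varrho&=-i(\Lambda\varrho-\varrho\Lambda^\dagger)+\sum_{j,k}\gamma_{jk}e^{i\theta\cdot q_k}A_k\varrho A_j^\dagger ,
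\end{aligned}\tag{6.5}
$$

uniformly for $\tau\le T$. The term $O(\eta)$ comes from the jumps. Its constant is independent of the caps, because $\|\Theta\|\le1+\eta+o(1)$ by (6.4).

Apply Gronwall's inequality and (6.4), and then let $\eta\to0$. For each $\theta$,

$$
\sum_{\mathbf n}e^{i\theta\cdot\mathbf n}\sigma^{(\mathbf n)}(\tau/\lambda^2)\to e^{\tau\mathcal L_\theta}\big(|\xi\rangle\langle\xi|\big)\quad\text{uniformly for }\tau\le T .
$$

Fourier inversion and dominated convergence give uniform convergence of each $\sigma^{(\mathbf n)}$ to $\bar\sigma^{(\mathbf n)}$. Both families are positive and have total trace one. The tails of $\bar\sigma^{(\mathbf n)}$ at large $\mathbf n$ are uniformly small for $\tau\le T$, since $\mathcal L_\theta$ is smooth in $\theta$. Hence the convergence holds for the sum in (3.5). This proves the theorem. ∎

## 7. Examples

### A. Free Fermi seas

For an ideal lead with a nonconstant dispersion $\varepsilon(k)$, take $\varepsilon_j=\varepsilon(k)-\mu$ for electrons and $\varepsilon_j=\mu-\varepsilon(-k)$ for holes. Condition (i) holds at all noncritical energies. Condition (iii) holds because $K$ has no eigenvector other than $|0\rangle$. Moreover $D_j=0$, so (ii) is not needed, and the theorem applies in every dimension.

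Equation (3.4) then gives the rate equations of Ref. [1], including the level shifts known from later work [17]. The general equations proposed in Ref. [1] transfer a coherence $\sigma_{a'b'}$ to $\sigma_{ab}$ with the mean of two rates. Here the coefficient has the usual Lindblad form, $\lambda^2\sum_{j,k}\gamma_{jk}(A_k)_{aa'}(A_j)^*_{bb'}$. The two agree when the two transition amplitudes are equal.

### B. Filled and empty bands

Let the emitter be a filled band and the collector an empty band. Allow any translation-invariant, finite-range interaction within each lead that conserves charge and spin. Choosing $\mu_L$ large and positive and $\mu_R$ large and negative makes $K\ge0$.

A single electron or hole of given momentum is an exact eigenstate, so (i) holds at noncritical energies. Only four nonempty charge sectors occur in (iii):

- The neutral sector contains only $|0\rangle$.
- The sector with one hole and one electron has continuous spectrum, if the bands are not flat.
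- The two remaining sectors contain two electrons or two holes.

Thus (iii) excludes only a countable set of values for the sum of two transition energies.

For the Hubbard leads (2.1), this set is empty. Triplet pairs are free. A singlet pair of total momentum $k$ has kinetic energy $-4J\sum_iy_i\cos p_i$, with $y_i=\cos(k_i/2)$, and a rank-one interaction of strength $U_\alpha$. Here energies are measured from twice the band centre, and holes are treated in the same way. A normalizable eigenstate would require one number $E$ to be an eigenvalue for a set of $k$ of positive measure. There are three cases:

- $E$ is an edge of the pair continuum only for a null set of $k$.
- Inside the continuum, an eigenfunction would be proportional to $(E+4J\sum_iy_i\cos p_i)^{-1}$, which is not square integrable.
- Outside the continuum, the eigenvalue equation is

$$
U_\alpha\int\frac{d^3p}{(2\pi)^3}\,\frac1{E+4J\sum_iy_i\cos p_i}=1 .
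$$

In the last case, expansion in powers of $1/E$ shows that the integral is strictly monotone in $y_1^2$. The solutions again form a null set.

It remains to check (ii) on the surfaces $\sum_i\cos k_i=a$ with $|a|<3$ and $a\ne0,\pm1$. The second fundamental form is proportional to $\sum_iv_i^2\cos k_i$, restricted to the plane $\sum_iv_i\sin k_i=0$. It vanishes identically only when all $\cos k_i=0$. Since $a\neq0$, at least one principal curvature is nonzero.

The points with a given normal $u$ satisfy $\sin k_i=ru_i$ and

$$
\sum_i\pm(1-r^2u_i^2)^{1/2}=a .
$$

The left side is an algebraic function of $r$. It is constant only if two terms cancel and the third $u_i$ vanishes, which gives $a=\pm1$. Hence there are finitely many such points.

Stationary phase in the curved direction gives a factor $|x|^{-1/2}$. It leaves a one-dimensional integral with an analytic phase, which is nonconstant because the critical points are isolated. Some derivative of this phase, of order $l\ge2$, is nonzero. Van der Corput's lemma [14] then gives a further factor $|x|^{-1/l}$. These estimates are locally uniform in the point, the direction and $a$. By compactness, (ii) holds.

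For the model (2.1), the diagonal elements of (3.4), summed over spin and over the emitter charge, give (2.2). This proves the Corollary. The same verification applies to any finite device attached to these leads, including coupled wells with coherent hopping.

### C. Inelastic processes

The operators $B_j$ may be even, so a correlated magnetic medium can serve as the bath for inelastic transitions. Consider decoupled spins with a nondegenerate on-site ground state. Suppose one on-site level is nondegenerate and is not a sum of two or more on-site excitation energies.

Yarotsky [11] proved that, under any sufficiently weak translation-invariant finite-range perturbation, the ground state remains unique and gapped. He also proved that this level becomes an isolated one-particle band with a real-analytic dispersion. The Ising model in a strong transverse field is an example.

Condition (i) then holds at the noncritical energies of this band. Condition (ii) holds in $d\ge3$ wherever the energy surface has nonzero Gaussian curvature. Condition (iii) excludes only a countable set of nonzero sums $\omega_j+\omega_k$. The inelastic width is

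$$
\lambda^2\gamma_{jj}=2\pi\lambda^2\int\frac{d^dk}{(2\pi)^d}\,Z_j(k)\,\delta\big(\varepsilon_j(k)-\omega_j\big),
$$

where $Z_j(k)$ is the exact quasiparticle weight of $B_j$. The remaining spectral weight enters only the level shifts.

## 8. Summary

We have derived the number-resolved rate equations for a finite device coupled to interacting lattice reservoirs in their ground state. The many-body wave function is approximated in norm by a sum over histories of emitted quasiparticles. Distant collisions are negligible because the outgoing waves spread. Collisions near the contact are as large as the widths, but they average out unless a bound state is resonant. As a result, the reservoirs enter the equations only through their exact two-point functions.

The conditions hold for three-dimensional filled and empty Hubbard leads at every interaction strength, away from the band centre and the van Hove energies. They hold for general interacting filled and empty bands with curved energy surfaces, apart from a countable set of resonances. They also cover the gapped magnetic baths of Sect. 7C, and the theorem includes the free Fermi seas of the original derivation.

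The theorem concerns any fixed number of tunneling times and gives no rate of convergence. It controls the whole distribution of the transferred charge, but convergence of its moments is not proved. It does not cover interacting metals whose quasiparticles have a finite lifetime, or a Coulomb interaction of order one between device and leads. Interacting leads in one and two dimensions also remain open. Two dimensions, where the outgoing waves decay as $|x|^{-1/2}$, is exactly the borderline of Lemma 3.
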